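\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[LEGENDRIAN LINKS OF LAGRANGIAN SINGULARITIES]{LEGENDRIAN LINKS OF REAL ALGEBRAIC LAGRANGIAN SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isolated singular points of real analytic, and more generally subanalytic, Lagrangian subsets of $\R^{2n}$. To each such germ we attach a Legendrian submanifold of the standard contact sphere, whose Legendrian isotopy class is an analytic symplectic invariant. We prove that the germ is carried onto the cone over this Legendrian link by a homeomorphism which is a symplectomorphism outside the origin.

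We then solve the realisation problem for surfaces: every Legendrian link in $\Sph^3$ is the link of an isolated singular point of a real algebraic Lagrangian surface in $\R^4$. These results are the Lagrangian counterparts of Milnor's conic structure theorem and of the theorem of Akbulut and King that all knots are algebraic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real analytic subset of the symplectic space $(\R^{2n},\omega)$ is Lagrangian if its regular part has dimension $n$ and $\omega$ vanishes on it. Singular sets of this kind occur as systems of rays, as fibres of integrable systems and as conormal varieties. Their systematic study goes back to Givental \cite{Givental1986,Givental1990}, and their stability and deformation theory was developed by Ishikawa \cite{Ishikawa} and by Sevenheck and van Straten \cite{SvS}, among others.

If the symplectic form is forgotten, two classical theorems describe the local topology of isolated real singularities. By Milnor \cite{Milnor}, such a germ is homeomorphic to the cone over its intersection with a small sphere. By Akbulut and King \cite{AKknots}, every link in $\Sph^3$ arises in this way from a real algebraic surface in $\R^4$. A constructive proof of the second theorem, with semiholomorphic polynomials, was given by Bode \cite{Bode}.

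In symplectic topology, on the other hand, an isolated Lagrangian singularity is usually taken by definition to be a cone over a Legendrian submanifold of the sphere. This is the case in the works of Eliashberg and Murphy \cite{EM} and of Nemirovski and Siegel \cite{NS}; the latter treats Givental's open Whitney umbrella as the cone over a Legendrian unknot. For a weighted homogeneous germ, with $\omega$ homogeneous, the Euler vector field connects the two points of view. In general the connection is not clear. The intersection of a Lagrangian with a sphere need not be Legendrian, and Chantraine \cite{Chantraine} found transverse slices of Lagrangian surfaces which no change of Liouville field makes Legendrian. In the opposite direction, the cone over $\Lambda$ can be an analytic set only if $\Lambda=-\Lambda$, and weighted homogeneous analytic sets have a similar symmetry. The constructions of \cite{AKknots,Bode} require no symmetry, but their surfaces are not Lagrangian. We therefore consider the following two questions which, as far as we know, had not been answered:
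\textit{
\begin{itemize}
\item[$\mathcal{Q}_1$.] Does an isolated singularity of a real analytic Lagrangian set have a well-defined Legendrian link, and is it symplectically the cone over that link?
\item[$\mathcal{Q}_2$.] Which Legendrian links in $\Sph^3$ come from isolated singularities of real algebraic Lagrangian surfaces?
\end{itemize}}

The answer to ($\mathcal{Q}_1$) is affirmative in every dimension, even for subanalytic sets (see Definition~\ref{def:sing}). We identify $\R^{2n}$ with $\C^n$ and denote by $\lambda$ the radial primitive of $\omega$. On a Lagrangian germ $(L,0)$ one has $\lambda=dh$ for a unique continuous function $h$ with $h(0)=0$. The link is obtained by sliding the usual one along the Hopf circles, by an angle read from $h$.

\begin{theorem}\label{main:cone}
Let $(L,0)\subset(\R^{2n},0)$ be an isolated Lagrangian singularity. For every small $r>0$, the set
\[
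\Lambda_r=\left\{\rme^{-2\rmi h(\zeta)/r^2}\,\zeta/r \ \middle|\ \zeta\in L,\ |\zeta|=r\right\}
\]
is an embedded Legendrian submanifold of $\Sph^{2n-1}$, and the following hold.
\begin{enumerate}
\item[(i)] Its Legendrian isotopy class $\Lambda(L)$ does not depend on $r$, and it is invariant under germs of real analytic symplectomorphisms of $(\R^{2n},0)$.
\item[(ii)] There is a homeomorphism of the closed ball $B_r$ which fixes $0$, restricts to a smooth symplectomorphism of $B_r\setminus\{0\}$, and maps $L\cap B_r$ onto the part of the cone over $\Lambda_r$ lying in $B_r$.
\end{enumerate}
\end{theorem}

We call $\Lambda(L)$ the Legendrian link of the singularity. Our main result answers ($\mathcal{Q}_2$): there is no restriction at all.

\begin{theorem}\label{main:real}
For every non-empty Legendrian link $\Lambda\subset\Sph^3$ there is a complex algebraic Lagrangian surface $V\subset\C^4$, defined over $\R$, whose real part $L=V\cap\R^4$ has the following properties:
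\begin{enumerate}
\item[(i)] $0\in L$, and $V$ is non-singular at every other point of $L$ near $0$;
\item[(ii)] $(L,0)$ is an isolated Lagrangian singularity, and $\Lambda(L)$ is the Legendrian isotopy class of $\Lambda$.
\end{enumerate}
\end{theorem}

Say that two germs are symplectically homeomorphic if they correspond under a germ of homeomorphism of $(\R^{2n},0)$ which is a smooth symplectomorphism outside $0$. Together, the two theorems give the complete list of local models in dimension four.

\begin{corollary}\label{main:cor}
Up to symplectic homeomorphism, the following three classes of germs in $(\R^4,0)$ coincide: real algebraic isolated Lagrangian singularities, subanalytic isolated Lagrangian singularities, and cones over non-empty Legendrian links.
\end{corollary}

Theorem~\ref{main:cone} combines Milnor's use of curve selection with the first variation formula for the symplectic action. The difficulty in Theorem~\ref{main:real} is that an algebraic family of curves given for $t>0$ tends to continue to $t<0$, where it produces unwanted components of the link. We borrow two ideas to deal with this. From Akbulut and King \cite{AKknots,AKisol} we take the idea of letting the link collapse two-to-one onto a spine. From Bode \cite{Bode} we take the idea of starting with a nodal curve and deciding the fate of each node by terms of higher order. A Legendrian link is sensitive to every cusp and crossing of its front, so we carry this out with an explicit pencil of plane curves whose vertical tangencies are under control. An algebraic change of the vertical coordinate then turns these curves into fronts.

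The paper is organised as follows. Section~\ref{sec:prelim} fixes the conventions and recalls the facts on fronts and on subanalytic sets that we use. In Section~\ref{sec:prep} we construct the primitive $h$ and estimate the action of chords. Section~\ref{sec:cone} contains the proof of Theorem~\ref{main:cone} and shows how to compute the link from hyperplane sections. In Section~\ref{sec:curves} we build the family of plane curves, and in Section~\ref{sec:real} we turn it into a Lagrangian surface, proving Theorem~\ref{main:real} and Corollary~\ref{main:cor}. Section~\ref{sec:examples} gives examples and discusses the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symplectic conventions}
We write $\zeta=(q,p)=q+\rmi p$ for the points of $\R^{2n}=\C^n$, and we set
\[
\omega=\sum_i dq_i\wedge dp_i,\qquad \lambda=\frac12\sum_i(q_i\,dp_i-p_i\,dq_i).
\]
Thus $d\lambda=\omega$ and $\lambda_\zeta=\frac12\omega(\zeta,\cdot)$. The unit sphere carries the contact structure $\ker\lambda$. The \textbf{cone} over $\Lambda\subset\Sph^{2n-1}$ is $\{s\zeta\mid s\ge0,\ \zeta\in\Lambda\}$.

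The Hamiltonian vector field $X_N$ of a function $N$ is defined by $\omega(\cdot,X_N)=dN$, and its flow is denoted by $\varphi_\theta$. If $N$ is a quadratic form, then $\varphi_\theta$ is linear and preserves $\lambda$, and $\lambda(X_N)=N$. Consequently, if $u$ is a smooth function on a submanifold of $\{N=c\}$, then
\begin{equation}\label{eq:slide}
\Psi(\zeta)=\varphi_{u(\zeta)}(\zeta)\quad\text{satisfies}\quad \Psi^*\lambda=\lambda+c\,du .
\end{equation}
For $N=|\zeta|^2/2$ we get the Hopf flow $\varphi_\theta(\zeta)=\rme^{\rmi\theta}\zeta$.

\begin{definition}\label{def:sing}
An \textbf{isolated Lagrangian singularity} is the germ at $0$ of a closed subanalytic subset $L$ of an open neighbourhood $U$ of $0\in\R^{2n}$, such that $L\setminus\{0\}$ is a real analytic Lagrangian submanifold having $0$ in its closure.
\end{definition}

\begin{remark}\label{rem:cones}
Cones over Legendrian isotopic closed submanifolds are symplectically homeomorphic. Indeed, by the isotopy extension theorem \cite[Section~2.6]{Geiges}, the two submanifolds correspond under a diffeomorphism $\psi$ of the sphere with $\psi^*\lambda=\rme^{u}\lambda$. The map $s\zeta\mapsto s\,\rme^{-u(\ze)/2}\psi(\zeta)$, where $|\zeta|=1$, preserves $\lambda$.
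\end{remark}

\subsection{Fronts and plats}\label{subsec:fronts}
Give $\R^3$ the contact form $dz-y\,dx$. For $t>0$, the map
\begin{equation}\label{eq:iota}
\iota_t(x,y,z)=(q_1,q_2,p_1,p_2)=\left(t,\ x,\ \frac{2z-xy}{t},\ y\right)
\end{equation}
satisfies $\iota_t^*\lambda=dz-y\,dx$. Composed with radial projection, it is a contactomorphism of $\R^3$ onto an open hemisphere of $\Sph^3$. We use it to regard Legendrian links in $\R^3$ as links in $\Sph^3$; the isotopy class obtained does not depend on $t$. Every Legendrian link in $\Sph^3$ is Legendrian isotopic to one of these.

The \textbf{front} of a Legendrian link in $\R^3$ is its projection to the $(x,z)$-plane. A generic front has only cusps and transverse double points. The sequence of these events from left to right, together with the positions of the strands involved, determines the link up to Legendrian isotopy, and the horizontal order of events lying at different heights is irrelevant (see \cite{Etnyre}).

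\begin{definition}
A \textbf{diagram} is a compact immersed curve in the plane whose only multiple points are \textbf{nodes}, that is, transverse double points with non-vertical tangents, and whose vertical tangencies are non-degenerate. It is a \textbf{diagram of $\Lambda$} if, on replacing its vertical tangencies by cusps, we obtain the front of a link Legendrian isotopic to $\Lambda$.
\end{definition}

Every Legendrian link has a front in \textbf{plat position} (see, for instance, \cite{Sabloff}); it is obtained by pulling the cusps to the far left and to the far right. Such a front has $2k$ strands, numbered from bottom to top, and the strands $2i-1$ and $2i$ are joined by a cusp at each end. It is encoded by a word in the letters $\sigma_1,\dots,\sigma_{2k-1}$, where $\sigma_j$ denotes a crossing of the strands $j$ and $j+1$.

\subsection{Subanalytic and semialgebraic sets}
We use the following standard facts, for which we refer to \cite{BM,BCR,Milnor}.
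\begin{itemize}
\item \textit{Uniformisation.} A closed subanalytic subset of a real analytic manifold is the image of a proper analytic map defined on a real analytic manifold.
\item \textit{Curve selection.} If a point lies in the closure of a semianalytic or semialgebraic set $Z$, then there is an analytic arc $\gamma$ starting at that point with $\gamma(s)\in Z$ for small $s>0$.
\item \textit{Polynomial bounds.} A positive semialgebraic function of $t\in(0,t_0)$ is bounded below, for small $t$, by a power of $t$.
\end{itemize}

\section{Preparatory results on the action}\label{sec:prep}

In this section and the next, $(L,0)$ is an isolated Lagrangian singularity. We fix a proper analytic map $\varrho:\tilde L\to U$ from a manifold onto $L$, and we put $E=\varrho^{-1}(0)$. The set $E$ is compact, and each of its neighbourhoods contains the preimage of a ball centred at $0$. We shrink $U$ whenever necessary.

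\subsection{The primitive of the Liouville form}

\begin{lemma}\label{lem:primitive}
There is a unique germ of continuous function $h:(L,0)\to(\R,0)$ which is analytic on $L\setminus\{0\}$ and satisfies $dh=\lambda$ there. Moreover, $h\circ\varrho$ is analytic and $h(\zeta)=o(|\zeta|^2)$.
\end{lemma}

\begin{proof}
The form $\varrho^*\omega$ vanishes outside $E$ and in the interior of $E$, hence everywhere. So $\varrho^*\lambda$ is closed, and it vanishes at the points of $E$. By curve selection, its local primitives are locally constant on $E$. The local primitives which vanish on $E$ therefore glue to an analytic function $\tilde h$ on a neighbourhood of $E$.

Consider the set of pairs $(m,m')$ with $\varrho(m)=\varrho(m')$ and $\tilde h(m)\ne\tilde h(m')$. Along an analytic arc in this set, $\tilde h(m)-\tilde h(m')$ has zero derivative. By curve selection, the set does not accumulate at $E\times E$. Hence $\tilde h=h\circ\varrho$ near $E$, and $h$ is continuous because $\varrho$ is proper.

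Let $h_1$ be a primitive of $\lambda$ on a connected open subset of $L\setminus\{0\}$. Then $(h-h_1)\circ\varrho$ is locally constant, so the continuous function $h-h_1$ takes countably many values and is constant. Thus $h$ is analytic and $dh=\lambda$. Uniqueness follows in the same way, since $L$ is locally connected.

Finally, let $\zeta(s)=\zeta_0s^a+\cdots$, with $\zeta_0\neq0$, be the image of an analytic arc starting in $E$. Then $(h\circ\zeta)'=\frac12\omega(\zeta,\zeta')=O(s^{2a})$, so $h(\zeta(s))=O(s^{2a+1})$. By curve selection, no set $\{|h|\ge\delta|\zeta|^2>0\}$ with $\delta>0$ accumulates at $0$.
\end{proof}

\subsection{Chords near the singular point}
In order to compare different ways of slicing $L$, we work with families of functions.

\begin{definition}
A \textbf{family of gauges} for $L$ is a function $N_\tau(\zeta)$, analytic near $[0,1]\times\{0\}$, such that $N_\tau(0)=0$, $dN_\tau(0)=0$ and $N_\tau(\zeta)\ge\kappa|\zeta|^2$ on $L$ near $0$, for some $\kappa>0$.

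A \textbf{chord} of $N_\tau$ is a piece of trajectory of $X_{N_\tau}$, of duration $\theta$ with $0<|\theta|\le\pi$, from a point $\zeta\in L\setminus\{0\}$ to a point $\zeta^*=\varphi_\theta(\zeta)\in L$. Its \textbf{action} is
\[
\mathcal{A}=\int_{\text{chord}}\lambda+h(\zeta)-h(\zeta^*).
\]
\end{definition}

Since $0$ is a fixed point, the flows are defined and analytic in $(\tau,\theta,\zeta)$ for $|\theta|\le\pi$ and small $\zeta$, and $|\varphi_\theta(\zeta)|=O(|\zeta|)$.

\begin{proposition}\label{prop:action}
Given a family of gauges, there is $r_0>0$ such that, for all $\tau\in[0,1]$ and all $\zeta\in L$ with $0<|\zeta|\le r_0$:
\begin{enumerate}
\item[(i)] $\zeta$ is not a critical point of $N_\tau|_L$; equivalently, $X_{N_\tau}(\zeta)\notin T_\zeta L$;
\item[(ii)] every chord of $N_\tau$ starting at $\zeta$ satisfies $0<\mathcal{A}/(\theta N_\tau(\zeta))<2$.
\end{enumerate}
\end{proposition}

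\begin{proof}
The equivalence in (i) holds because $T_\zeta L$ is Lagrangian. Consider any analytic arc $(\tau(s),\zeta(s))$ with $\zeta(0)=0$ and $\zeta(s)\in L\setminus\{0\}$ for $s>0$, and put $\nu(s)=N_{\tau(s)}(\zeta(s))$. This function is positive for $s>0$ and vanishes at $0$ to some order $a\geq2$. Since $\partial_\tau N=O(|\zeta|^2)$, we have
\begin{equation}\label{eq:nu}
\nu'\sim a\nu/s,\qquad (\partial_\tau N)(\varphi_\theta(\zeta(s)))=O(\nu(s))\quad\text{uniformly for }|\theta|\le\pi.
\end{equation}

\noindent\textbf{(i):} Suppose that the statement fails. Then the semianalytic set of pairs $(\tau,m)$ with $\varrho(m)\neq0$ and $d(N_\tau\circ\varrho)(m)=0$ accumulates at $[0,1]\times E$. Along an arc in this set, $\nu'=\tau'\partial_\tau N=O(\nu)$, which contradicts \eqref{eq:nu}.

\smallskip
\noindent\textbf{(ii):} Suppose that the statement fails. By Lemma~\ref{lem:primitive}, the chords violating it correspond to a semianalytic set of points $(\tau,\theta,m,m^*)$, where $\varrho(m)$ and $\varrho(m^*)$ are the endpoints. This set accumulates at the compact set $[0,1]\times[-\pi,\pi]\times E\times E$. Curve selection gives an analytic family of such chords,
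\[
\gamma(s,u)=\varphi_{u\theta(s)}(\zeta(s)),\qquad 0\le u\le1,
\]
where the flow is that of $N_{\tau(s)}$ and $\zeta(0)=0$.

Differentiate the action in $s$. The boundary terms cancel because $dh=\lambda$ on $L$, and we are left with
\[
\mathcal{A}'=\int_0^1\omega(\partial_s\gamma,\partial_u\gamma)\,du=\theta\int_0^1dN_\tau(\partial_s\gamma)\,du .
\]
Since $N_{\tau(s)}(\gamma(s,u))=\nu(s)$, the last integrand equals $\nu'-\tau'\partial_\tau N$. By \eqref{eq:nu},
\[
\mathcal{A}'=\theta\nu'\,(1+O(s)).
\]
Let $b\ge0$ be the order of $\theta(s)$ at $0$. As $\mathcal{A}(0)=0$, integration gives
\[
\lim_{s\to0^+}\frac{\mathcal{A}}{\theta\nu}=\frac{a}{a+b}\in(0,1].
\]
So these chords do satisfy (ii) for small $s$, a contradiction.
\end{proof}

\section{Conic structure of Lagrangian singularities}\label{sec:cone}

\subsection{The Legendrian link is a symplectic invariant}
Let $N$ be a positive semidefinite quadratic form and let $c>0$. Radial projection is an open contact embedding of $(\{N=c\},\ker\lambda)$ into $\Sph^{2n-1}$. For a small representative of $L$, define $\ell_{N,c}$ to be the map
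\[
L\cap\{N=c\}\longrightarrow\{N=c\},\qquad \zeta\longmapsto\varphi_{-h(\zeta)/c}(\zeta),
\]
followed by radial projection. For $N=|\zeta|^2/2$ and $c=r^2/2$, its image is $\Lambda_r$.

\begin{lemma}\label{lem:embedding}
Suppose that $L\cap\{N=c\}$ is compact, that it contains no critical point of $N|_L$, that $|h|\le c$ on it, and that no chord starting on it has zero action. Then $\ell_{N,c}$ is a Legendrian embedding.
\end{lemma}

\begin{proof}
The source has dimension $n-1$, and the map is isotropic by \eqref{eq:slide}. A vector $w$ in the kernel of its differential satisfies $w=c^{-1}dh(w)X_N$. Since $X_N$ is not tangent to $L$, this forces $w=0$.

If $\zeta$ and $\zeta^*$ have the same image, then $\zeta^*=\varphi_\theta(\zeta)$ with $\theta=(h(\zeta^*)-h(\zeta))/c\in[-2,2]$. If $\theta\neq0$, this is a chord of action $c\theta+h(\zeta)-h(\zeta^*)=0$. Hence $\theta=0$ and $\zeta=\zeta^*$.
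\end{proof}

\begin{proposition}\label{prop:link}
Let $N$ be a positive semidefinite quadratic form with $N\ge\kappa|\zeta|^2$ on $L$, for some $\kappa>0$. For all small $c>0$, the map $\ell_{N,c}$ is a Legendrian embedding. The Legendrian isotopy class $\Lambda(L)$ of its image depends neither on $c$ nor on $N$. If $\chi$ is a germ of analytic symplectomorphism of $(\R^{2n},0)$, then $\Lambda(\chi(L))=\Lambda(L)$.
\end{proposition}

\begin{proof}
Take the family of gauges $N_\tau=(1-\tau)N+\tau|\zeta|^2/2$. By Lemma~\ref{lem:primitive} and Proposition~\ref{prop:action}, Lemma~\ref{lem:embedding} applies for all $\tau\in[0,1]$ and all $c$ in a fixed interval $(0,c_0)$. The compact manifolds $L\cap\{N_\tau=c\}$ form a smooth family, and so do the embeddings $\ell_{N_\tau,c}$. This proves the first two assertions.

For the last one, choose an analytic path $G_\tau$ in the symplectic group from the identity to $G_1=d\chi(0)$, and set
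\[
\chi_\tau(\zeta)=G_\tau G_1^{-1}\chi(\tau\zeta)/\tau .
\]
This is an analytic family of symplectic germs with $\chi_0=\mathrm{id}$ and $\chi_1=\chi$. Write $\chi_\tau^*\lambda=\lambda+dk_\tau$ with $k_\tau(0)=0$. Linear symplectic maps preserve $\lambda$, so $k_\tau=O(|\zeta|^3)$. The primitive of $\lambda$ on $\chi_\tau(L)$ pulls back to $h+k_\tau$, and it is therefore $o(|\zeta|^2)$ uniformly in $\tau$.

It follows that $\chi_\tau$ maps the chords of the gauge $|\chi_\tau|^2/2$ for $L$ onto the chords of $|\zeta|^2/2$ for $\chi_\tau(L)$, preserving the action. Apply Proposition~\ref{prop:action} to this family of gauges. We find that Lemma~\ref{lem:embedding} applies to all the sets $\chi_\tau(L)$ on one fixed small sphere, which gives the required isotopy.
\end{proof}

The freedom in the choice of $N$ allows us to read the link from a front.

\begin{corollary}\label{cor:slice}
Let $n=2$, and suppose that $q_1\ge\kappa|\zeta|$ on $L$ for some $\kappa>0$. Let $S$ be the continuous function on $L$ with $S(0)=0$ and $dS=p_1dq_1+p_2dq_2$. Then, for small $t>0$, the map
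\[
(q_2,p_2,S):L\cap\{q_1=t\}\longrightarrow\R^3
\]
is a Legendrian embedding whose image represents $\Lambda(L)$.
\end{corollary}

\begin{proof}
Take $N=q_1^2/2$ and $c=t^2/2$, so that $X_N=q_1\,\partial/\partial p_1$. We have $h=\frac12(q_1p_1+q_2p_2)-S$. Hence $\varphi_{-h/c}$ replaces $p_1$ by $p_1-2h/t=(2S-q_2p_2)/t$ and leaves the other coordinates unchanged. The resulting point is $\iota_t(q_2,p_2,S)$, in the notation of \eqref{eq:iota}.
\end{proof}

\subsection{A Liouville field tangent to the singularity}
In this subsection, $N=|\zeta|^2/2$ and $X=X_N$. Let $r_0$ be given by Proposition~\ref{prop:action}, and put $\Omega=\{0<|\zeta|<r_0\}$.

\begin{lemma}\label{lem:extension}
There is a smooth function $H$ on $\Omega$ with $H=h$ on $L\cap\Omega$ and $|dH(X)|<N$.
\end{lemma}

\begin{proof}
Both conditions are preserved by gluing with a partition of unity invariant under the Hopf flow. So it suffices to construct $H$ on an invariant neighbourhood of a given Hopf circle $O\subset\Omega$.

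Since $X$ is nowhere tangent to $L$, the set $O\cap L=\{\zeta_1,\dots,\zeta_m\}$ is finite. A chord has action $\theta N+h(\zeta)-h(\zeta^*)$, so Proposition~\ref{prop:action}(ii) says that
\[
|h(\zeta_j)-h(\zeta_i)|<|\theta|N\qquad\text{whenever }\zeta_j=\rme^{\rmi\theta}\zeta_i,\quad 0<|\theta|\le\pi .
\]
Hence there is a smooth function $g$ on $O$ which equals the constant $h(\zeta_i)$ near each $\zeta_i$ and satisfies $|dg(X)|<N$. Choose cut-off functions $\psi_i$ on $O$, equal to $1$ near $\zeta_i$, with disjoint supports on which $g$ is constant. Extend $g$ and the $\psi_i$ to a neighbourhood of $O$ by a local trivialisation of the Hopf action.

The projection of $L$ to the orbit space is an immersion. So there are invariant smooth functions $h_i$ near $O$ such that $h_i=h$ on $L$ near $\zeta_i$. Set
\[
H=g+\sum_i\psi_i\,\big(h_i-h(\zeta_i)\big).
\]
On $O$ we have $H=g$. On a small invariant neighbourhood of $O$, the inequality $|dH(X)|<N$ persists and $L$ lies close to the points $\zeta_i$, so that $H=h$ on $L$.
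\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cone}]
By Proposition~\ref{prop:link}, only (ii) remains to be proved. Fix a small $r<r_0$, put $\lambda'=\lambda-dH$, and define $Z$ by $\omega(Z,\cdot)=\lambda'$. Since $\lambda'$ vanishes on the Lagrangian $L\cap\Omega$, the field $Z$ is tangent to it. Moreover,
\[
dN(Z)=\omega(Z,X)=N-dH(X)\in(0,2N).
\]
By the upper bound, backward trajectories of $Z$ do not reach $0$ in finite time. By the lower bound and compactness, no half-trajectory stays in a shell $\{r'\le|\zeta|\le r\}$ with $r'>0$. Thus the flow $Z^s$ defines a diffeomorphism
\[
(-\infty,0]\times\partial B_r\longrightarrow B_r\setminus\{0\},\qquad (s,\zeta)\longmapsto Z^s(\zeta).
\]
It pulls $\lambda'$ back to $\rme^s\lambda'|_{\partial B_r}$, and it pulls $L$ back to $(-\infty,0]\times(L\cap\partial B_r)$.

Define $\Psi(\zeta)=\rme^{-2\rmi H(\zeta)/r^2}\zeta$ on $\partial B_r$. On each Hopf circle, $\Psi$ has degree one and derivative $1-dH(X)/N>0$, so it is a diffeomorphism of $\partial B_r$. It maps $L\cap\partial B_r$ onto $r\Lambda_r$, and $\Psi^*\lambda=\lambda'$ by \eqref{eq:slide}. Now set
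\[
\Phi(Z^s(\zeta))=\rme^{s/2}\Psi(\zeta).
\]
This is a diffeomorphism of $B_r\setminus\{0\}$ with $\Phi^*\lambda=\lambda'$, so it is symplectic. It carries $L$ onto the cone over $\Lambda_r$, and it extends to a homeomorphism of the one-point compactification $B_r$.
\end{proof}

\begin{remark}\label{rem:smooth}
Replacing $H$ by $\tau H$ in the definition of $\Psi$, for $0\le\tau\le1$, shows that $r\Lambda_r$ is smoothly isotopic to the usual link $L\cap\partial B_r$.
\end{remark}

\section{One-sided families of plane curves}\label{sec:curves}

We now fix a non-empty Legendrian link $\Lambda$ and a plat front for it, with $2k$ strands and word $\mathbf{w}$. The aim of this section is to obtain a polynomial family of diagrams of $\Lambda$ which has no continuation as a real curve for $t<0$.

\begin{proposition}\label{prop:curves}
There are $P\in\R[t,x,v]$ and $t_0>0$ such that the sets $\Gamma_t=\{(x,v)\in\R^2\mid P(t,x,v)=0\}$ satisfy:
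\begin{enumerate}
\item[(i)] the leading coefficient $c(t,x)$ of $P$ in $v$ has no real zero with $0<|t|<t_0$;
\item[(ii)] for $-t_0<t<0$, the set $\Gamma_t$ is finite;
\item[(iii)] for $0<t<t_0$, the set $\Gamma_t$ is a diagram of $\Lambda$, and $(P_x,P_v)\neq0$ at each of its points other than the nodes. Near a node, $P$ is a unit times $(v-v_+)(v-v_-)$, where $v_\pm(t,x)$ are real analytic and $\partial_xv_+\ne\partial_xv_-$.
\end{enumerate}
\end{proposition}

\subsection{A pencil containing all the crossings}
Let $m$ be an integer greater than the length of $\mathbf{w}$, and set
\[
f(x)=\prod_{j=1}^m(x-j),\qquad g(v)=\prod_{i=1}^k(v-i).
\]
The function $f'/f=\sum_j(x-j)^{-1}$ has negative derivative, simple poles and a simple zero at infinity. Hence it is an unramified $m$-sheeted covering $\R\mathrm{P}^1\to\R\mathrm{P}^1$. Its zeros are $\infty$ and points $\xi_j\in(j,j+1)$, for $1\le j<m$. In the same way, $g'/g$ is a $k$-sheeted covering with zeros $\infty$ and $\eta_i\in(i,i+1)$.

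Let $\mathcal{T}$ be the algebra of functions
\[
\frac{Q(x,v)}{(1+x^2)^a(1+v^2)^a},\qquad a\geq 0,\quad \deg_xQ\le2a,\quad \deg_vQ\le2a .
\]
They extend analytically to the torus $\R\mathrm{P}^1\times\R\mathrm{P}^1$ and separate its points. Consider
\[
R_t=\frac{f^2g^2-t\,(f')^2(g')^2}{(1+x^2)^m(1+v^2)^k}\in\mathcal{T}.
\]
For $t=0$, the zero set of $R_t$ is a grid of lines. For $t>0$, it is the union of the two curves
\[
g/g'=\pm\sqrt t\,f'/f,
\]
each of which is a smooth unramified $k$-sheeted covering of the $x$-circle. These curves meet at the following points, which do not depend on $t$.
\begin{itemize}
\item The \textbf{odd nodes} $(\xi_j,i)$ and $(\infty,i)$. Here $\alpha=f'/f$ and $\beta=g/g'$ are local coordinates, and $R_t$ is a positive function times $\beta^2-t\alpha^2$.
\item The \textbf{even nodes} $(j,\eta_i)$ and $(j,\infty)$. Here $\alpha=f/f'$ and $\beta=g'/g$ are local coordinates, and $R_t$ is a positive function times $\alpha^2-t\beta^2$.
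\end{itemize}
For $t<0$, the function $R_t$ is non-negative and vanishes exactly at these points.

Let $t>0$ and let $x$ be a real number with $f(x)f'(x)\neq0$. Then $R_t(x,\cdot)$ has $2k$ zeros: two in each interval $(\eta_{i-1},\eta_i)$, one on either side of $i$, where $\eta_0=-\infty$ and $\eta_k=+\infty$. Number them from bottom to top. Over $x=\xi_j$, the strands $2i-1$ and $2i$ cross for every $i$. Over $x=j$, the strands $2i$ and $2i+1$ cross for every $i<k$, and the strands $2k$ and $1$ cross at $v=\infty$.

The finite nodes thus spell a word in which the blocks $\sigma_2\sigma_4\cdots\sigma_{2k-2}$ and $\sigma_1\sigma_3\cdots\sigma_{2k-1}$ alternate, appearing $m$ and $m-1$ times respectively. By the choice of $m$, there is a set $\mathcal{N}_0$ of finite nodes which spells $\mathbf{w}$. Let $\mathcal{N}_-$ be the set of the remaining finite odd nodes. Let $\mathcal{N}_+$ consist of all the other nodes; it includes every node at infinity.

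\subsection{Smoothing the unwanted nodes}
Choose non-negative functions $C,D\in\mathcal{T}$ such that:
\begin{itemize}
\item $C$ is positive on $\mathcal{N}_+$ and vanishes on $\mathcal{N}_0\cup\mathcal{N}_-$;
\item $D$ is positive on $\mathcal{N}_-$ and vanishes on $\mathcal{N}_0\cup\mathcal{N}_+$ and on the two circles $x=\infty$, $v=\infty$.
\end{itemize}
For this, take squares of interpolating functions, and divide the second one by $(1+x^2)(1+v^2)$. For $\varepsilon>0$, put
\[
R_{t,\varepsilon}=R_t+\varepsilon\,(C-tD).
\]
On the circles at infinity, $R_t$ is non-negative, does not depend on $t$, and vanishes only at points of $\mathcal{N}_+$. Therefore
\begin{equation}\label{eq:infinity}
R_{t,\varepsilon}>0\quad\text{on }\{x=\infty\}\cup\{v=\infty\},\quad\text{for all }t\in\R,\ \varepsilon>0 .
\end{equation}

Call a pair $(t,\varepsilon)$ of positive numbers \textbf{regular} if $R=R_{t,\varepsilon}$ satisfies the following two conditions. At each point of $\mathcal{N}_0$, the Hessian determinant of $R$ is negative and $\partial_v^2R\ne0$. At every other zero of $R$, either $\partial_vR\neq0$, or $\partial_xR\,\partial_v^2R\neq0$. Since $C$ and $D$ are non-negative, $R$ and $dR$ always vanish on $\mathcal{N}_0$. So for a regular pair the zero set of $R$ is a diagram, with set of nodes $\mathcal{N}_0$.

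\begin{lemma}\label{lem:smoothing}
Fix $t>0$. For all small $\varepsilon>0$, the pair $(t,\varepsilon)$ is regular and $\{R_{t,\varepsilon}=0\}$ is a diagram of $\Lambda$.
\end{lemma}

\begin{proof}
Outside small neighbourhoods of the nodes, the zero set remains a union of graphs over the $x$-circle. Near a node, in the coordinates above, its equation is
\[
\beta^2=\kappa\alpha^2+\varepsilon\,u(\alpha,\beta),\qquad\kappa>0.
\]
Here $u$ is a positive function times $tD-C$ at an odd node, and a positive function times $C-tD$ at an even node. By Weierstrass preparation, this equation is equivalent to
\[
(\beta-\beta_0(\alpha,\varepsilon))^2=\Delta(\alpha,\varepsilon).
\]
We have $\Delta(\alpha,0)=\kappa\alpha^2$, so $\Delta$ is strictly convex in $\alpha$, and its minimum value is $\varepsilon u(0,0)+O(\varepsilon^2)$. There are three cases.

At a point of $\mathcal{N}_0$, the function $u$ vanishes to second order and the node persists.

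At a point of $\mathcal{N}_-$, and at an even node in $\mathcal{N}_+$, we have $u(0,0)>0$. Then $\Delta>0$, and the crossing is replaced by two disjoint graphs. At the nodes $(j,\infty)$, these graphs stay on opposite sides of $v=\infty$, by \eqref{eq:infinity}.

At an odd node $(\infty,i)$, we have $u(0,0)<0$. Then $\Delta$ has two simple zeros, one on each side of $x=\infty$ by \eqref{eq:infinity}. So the strands $2i-1$ and $2i$ are joined at the far left and at the far right, each time through one non-degenerate vertical tangency.

The resulting curve is a plat diagram with word $\mathbf{w}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
The set of regular pairs is semialgebraic. Let $\varepsilon_0(t)$ be the supremum of the numbers $e\le1$ such that $(t,\varepsilon)$ is regular for all $0<\varepsilon<e$. This function is semialgebraic, and it is positive by Lemma~\ref{lem:smoothing}. Hence there are an \emph{even} integer $d>0$ and $t_0>0$ with $t^d<\varepsilon_0(t)$ for $0<t<t_0$.

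As $\varepsilon$ runs through $(0,t^d]$, the curves $\{R_{t,\varepsilon}=0\}$ move by an isotopy of diagrams. This follows from the Morse lemma with parameters at $\mathcal{N}_0$, from the implicit function theorem elsewhere, and from \eqref{eq:infinity}. So all of them are diagrams of $\Lambda$. For a large integer $a$, define the polynomial
\[
P=(1+x^2)^a(1+v^2)^a\,\big(R_t+t^dC-t^{d+1}D\big).
\]

Its coefficient of $v^{2a}$ is positive for $t\neq0$ by \eqref{eq:infinity}, which gives (i). For $t<0$, the three terms in the last factor are non-negative, so $\Gamma_t$ is contained in the finite zero set of $R_t$. This gives (ii).

In (iii), only the factorisation near a node $(x_0,v_0)$ remains to be checked. There $P$ is a unit times $(v-\tilde v(t,x))^2-\Delta(t,x)$. The node is present, at the same position, for all nearby $t$. So $\Delta$ is $(x-x_0)^2$ times a positive analytic function, and the factorisation follows.
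\end{proof}

\section{Algebraic realisation of Legendrian links}\label{sec:real}

Let $P$ be as in Proposition~\ref{prop:curves}. We replace it by the product of its distinct irreducible factors of positive degree in $v$. This preserves (i)--(iii): a factor free of $v$ divides $c$, and by (iii) a repeated factor cannot vanish on $\Gamma_t$ for $0<t<t_0$. Throughout this section we decrease $t_0$ when necessary.

\subsection{The normalised surface}
By the polynomial bounds, there is an integer $l\geq2$ such that $|x|\le t^{2-l}$ on $\Gamma_t$ for $0<t<t_0$. Put
\[
q_1=t,\qquad q_2=t^lx,\qquad B=\R[q_1,q_2],\qquad \mathbb{F}=\R(t,x)[v]/(P).
\]
The ring $\mathbb{F}$ is a product of finite extensions of the field of fractions of $B$. Let $A$ be the integral closure of $B$ in $\mathbb{F}$; it is a finite $B$-module. Then $W=\Spec A$ is a normal surface, so it has finitely many singular points, and $q=(q_1,q_2)$ is a finite map from $W$ to the plane.

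Choose $j$ so large that $b=t^jc^2$ belongs to $tB$, and put
\[
B'=B[1/b]=\R[t,x,1/(tc)],\qquad A'=A[1/b].
\]
Then $A'$ is the normalisation of $B'[v]/(P)$. Over the real points with $0<|t|<t_0$ we have $b\neq0$, so there $W$ is the normalisation of the surface $\{P=0\}$. By Proposition~\ref{prop:curves}(iii), the set
\[
W^+=W(\R)\cap\{0<t<t_0\}
\]
is a real analytic surface consisting of non-singular points of $W$. Its level set $W_t$ is the closed $1$-manifold obtained from $\Gamma_t$ by separating the two branches at each node. On $W^+$ we have $|q_2|\le q_1^2$.

\begin{lemma}\label{lem:realpoints}
Every point of $W(\R)$ at which $q$ is non-zero and sufficiently small belongs to $W^+$.
\end{lemma}

\begin{proof}
Such a point is non-singular, so $W(\R)$ is a $2$-manifold near it. The real points with $-t_0<t\le0$ form a set of dimension at most one, by Proposition~\ref{prop:curves}(ii) and the finiteness of $q$. Hence our point lies in the closure of $W^+$. It therefore satisfies $q_1\ge0$ and $|q_2|\le q_1^2$. Since $q\ne0$, we get $q_1>0$.
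\end{proof}

The derivations $\partial_i=\partial/\partial q_i$ extend uniquely to $\mathbb{F}$. Our generating functions will be taken from the ring
\[
\mathcal{R}=\{S\in A\mid\partial_1S\in A,\ \partial_2S\in A\}.
\]
It contains $B$, and it is a finite $B$-module. For $S\in\mathcal{R}$, the identity $dS=\partial_1S\,dq_1+\partial_2S\,dq_2$ holds where $q$ is unramified, and hence on the whole regular part of $W$. In particular, the map
\[
\gamma_t^S=(q_2,\partial_2S,S):W_t\longrightarrow\R^3
\]
is tangent to the contact structure.

\subsection{Turning vertical tangencies into cusps}

\begin{lemma}\label{lem:cusps}
There is $S_0\in t^3\mathcal{R}$ such that, for $0<t<t_0$, the map $\gamma_t^{S_0}$ is an embedding whose image is Legendrian isotopic to $\Lambda$.
\end{lemma}

\begin{proof}
Consider the ideal
\[
I=\{Q\in B'[v]\mid Q\,\partial_1v\in A',\ Q\,\partial_2v\in A'\}.
\]
Differentiating the relation $P=0$ shows that $P_v\in I$. Choose generators $Q_1=P_v,Q_2,\dots,Q_s$ of $I$, and set
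\[
K=\sum_iQ_i^2,\qquad G(t,x,v)=\int_0^vK(t,x,v')\,dv'\ \in B'[v].
\]
By the chain rule, $G$, $\partial_1G$ and $\partial_2G$ define elements of $A'$. For real $(t,x)$ with $0<t<t_0$, the polynomial $K(t,x,\cdot)$ is non-negative and not identically zero. Thus $(x,v)\mapsto(x,G)$ is a homeomorphism of the plane which is increasing on each vertical line. Consider the analytic map
\begin{equation}\label{eq:lift}
(x,y,z)=\left(x,\ G_x+K\frac{dv}{dx},\ G\right):W_t\longrightarrow\R^3,
\end{equation}
where $G_x$ is the partial derivative at fixed $t$ and $v$. It satisfies $dz=y\,dx$, and its front is the image of $\Gamma_t$ under this homeomorphism.

\smallskip
\noindent\textbf{Claim I.} The map \eqref{eq:lift} is injective, and its front has transverse crossings.

\smallskip
Two distinct points with the same $x$ and $z$ lie over a node of $\Gamma_t$. By Proposition~\ref{prop:curves}(iii), they are the only complex points of $W$ over that node, and $\partial_1v$, $\partial_2v$ are regular at both of them. Hence $\partial_1v$ and $\partial_2v$ belong to the localisation of the $B'[v]$-module $A'$ at the node. This means that some element of $I$ does not vanish at the node, so $K>0$ there. The two branches have different slopes $dv/dx$, and therefore different values of $y$.

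\smallskip
\noindent\textbf{Claim II.} The map \eqref{eq:lift} is an immersion, and the vertical tangencies of $\Gamma_t$ become ordinary cusps.

\smallskip
Away from the vertical tangencies, $x$ is a local coordinate on $W_t$. At a vertical tangency, write the curve as $x=x(v)$, with $x'(v_0)=0$ and $x''(v_0)\ne0$. Since $dv/dx$ is unbounded near this point, every element of $I$ vanishes at it. The element $Q_1=P_v$ has a simple zero along the curve, because $P_{vv}\ne0$. So along the curve
\[
K=\kappa(v-v_0)^2+\cdots,\qquad\kappa>0 .
\]
The derivative of $G_x$ along the curve is $K_x+G_{xx}x'$, which vanishes at $v_0$. We conclude that $y'(v_0)=\kappa/x''(v_0)\neq0$, and the claim follows.

\smallskip
By the two claims and Subsection~\ref{subsec:fronts}, the map \eqref{eq:lift} is an embedding onto a link Legendrian isotopic to $\Lambda$. For a large integer $e$ we have $b^eG\in\mathcal{R}$, and we take $S_0=t^3b^eG$. To pass from \eqref{eq:lift} to $\gamma_t^{S_0}$, we rescale $x$ and multiply $z$ by a positive function of $x$. This lifts to a contactomorphism of $\R^3$ and does not change the combinatorics of the front.
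\end{proof}

\subsection{Removing the extra real points}
The Lagrangian generated by $S_0$ has the right real sheets. However, its Zariski closure also contains the images of non-real points of $W$, and these images may form real curves through the origin. We remove them by a perturbation of high order.

Let $S_1,\dots,S_r$ generate $\mathcal{R}$ as a $B$-module. Let $\mathcal{P}\subset\mathcal{R}$ be the real span of the elements $S_j$, $q_1S_j$, $q_2S_j$, for $1\le j\le r$. Fix a norm on the finite-dimensional space $\mathcal{P}+q_2\mathcal{P}$, and put $\mu=(q_1^2+q_2^2)^M$.

\begin{lemma}\label{lem:stable}
There is $M\ge2$ such that, for all small $t>0$ and all $T\in\mathcal{P}$ with $\|T\|\le1$, the map $\gamma_t^{S_0+\mu T}$ is an embedding whose image is Legendrian isotopic to $\Lambda$.
\end{lemma}

\begin{proof}
The set of pairs $(t,T')$, with $T'\in\mathcal{P}+q_2\mathcal{P}$, for which $\gamma_t^{S_0+T'}$ is an embedding is semialgebraic. For each $t$ it contains all small $T'$, since embeddings of a closed manifold form a $C^1$-open set. By the polynomial bounds, there is $\nu$ such that $\gamma_t^{S_0+T'}$ is an embedding whenever $t$ is small and $\|T'\|<t^\nu$. Choose $M\geq2$ with $2M-1>\nu$.

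Fix $t$ and a number $a$ with $|a|\le t$. Let $\mu_a(q_2)$ be the affine function tangent to $\mu(t,\cdot)$ at $a$. Its coefficients are $O(t^{2M-1})$, so $T'=\mu_aT$ has norm less than $t^\nu$ for small $t$, uniformly in $a$ and $T$. On $W_t$, the components of $\gamma_t^{S_0+\mu T}-\gamma_t^{S_0+T'}$ are divisible by $q_2-a$. So the two maps agree on $\{q_2=a\}$, and their derivatives agree at the points of this set where $dq_2=0$.

Thus $\gamma_t^{S_0+\mu T}$ is injective and immersive on every level set of its first coordinate $q_2$, and so it is an embedding. Replacing $T$ by $\tau T$, for $0\le\tau\le1$, gives the isotopy.
\end{proof}

We fix this value of $M$. Let
\[
\mathcal{B}=\{w\in W(\C)\setminus W(\R)\mid q(w)\in\R^2\setminus\{0\}\}.
\]
Since $q$ is finite, this semialgebraic set has real dimension at most two.

\begin{lemma}\label{lem:separate}
For each $w\in\mathcal{B}$ there is $j$ such that $S_j(w)\notin\R$.
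\end{lemma}

\begin{proof}
Since $A$ is finite over $B$, there is a non-zero $b_0\in B$ with $b_0\,\partial_iA\subset A$ for $i=1,2$. Put $\mathcal{M}=(b_0^{-1}A/A)^2$, and let
\[
\delta:A\longrightarrow\mathcal{M},\qquad \delta S=(\partial_1S,\partial_2S)\bmod A .
\]
This is a $B$-linear derivation into a finite module, and its kernel is $\mathcal{R}$. We complexify all these objects without changing the notation.

Let $\mathfrak{n}\subset B$ be the maximal ideal of $q(w)$. The points $w$ and $\bar w$ are distinct, and they lie in the same fibre of $q$. By the Artin--Rees lemma, there is $s\geq1$ such that
\[
\delta(A)\cap\mathfrak{n}^s\mathcal{M}\subset\mathfrak{n}\,\delta(A).
\]
The Artinian ring $A/\mathfrak{n}^sA$ is a product of local rings, one for each point of the fibre. So there is $e\in A$ with $e^2-e\in\mathfrak{n}^sA$, $e(w)=1$ and $e(\bar w)=0$. We have
\[
(2e-1)\,\delta e=\delta(e^2-e)\in\mathfrak{n}^s\mathcal{M},\qquad (2e-1)^2\equiv1\pmod{\mathfrak{n}^sA}.
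\]
Hence $\delta e\in\mathfrak{n}^s\mathcal{M}$, and so $\delta e=\delta e'$ for some $e'\in\mathfrak{n}A$. The element $e-e'$ lies in $\ker\delta$ and takes different values at $w$ and $\bar w$. The same must then hold for one of the generators $S_j$. As $S_j(\bar w)=\overline{S_j(w)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:generic}
There is $T\in\mathcal{P}$ with $\|T\|\le1$ such that, for $S=S_0+\mu T$, the vector $\nabla S=(\partial_1S,\partial_2S)$ is real at only finitely many points of $\mathcal{B}$.
\end{lemma}

\begin{proof}
Fix $w\in\mathcal{B}$ and take $j$ as in Lemma~\ref{lem:separate}. If $\mathbf{e}_1,\mathbf{e}_2$ is the standard basis of $\R^2$, then
\[
\nabla(\mu q_iS_j)-q_i\nabla(\mu S_j)=\mu S_j\,\mathbf{e}_i .
\]
At $w$, the numbers $q_i$ are real, $\mu$ is positive and $S_j$ is not real. Hence the affine map $T\mapsto\im\nabla(S_0+\mu T)(w)$ from $\mathcal{P}$ to $\R^2$ is onto. It follows that the semialgebraic set
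\[
\{(w,T)\in\mathcal{B}\times\mathcal{P}\mid\im\nabla(S_0+\mu T)(w)=0\}
\]
has dimension at most $\dim\mathcal{B}+\dim\mathcal{P}-2\le\dim\mathcal{P}$. Its fibre over $T$ is therefore finite for all $T$ outside a nowhere dense subset of $\mathcal{P}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:real}]
Take $S$ as in Lemma~\ref{lem:generic}, and define
\[
F=(q_1,q_2,p_1,p_2)=(q_1,q_2,\partial_1S,\partial_2S):W(\C)\longrightarrow\C^4 .
\]
This map is finite because $q$ is finite. So its image $V$ is a closed algebraic surface, defined over $\R$. It is Lagrangian, since $F^*(p_1dq_1+p_2dq_2)=dS$.

As $S_0\in t^3\mathcal{R}$ and $M\ge2$, the functions $S$, $p_1$, $p_2$ are $O(|q|^2)$ for small $q$. In particular, $V\cap\{q=0\}=\{0\}$. By Lemma~\ref{lem:generic}, a point of $L=V\cap\R^4$ with small non-zero $q$ has only real preimages, and by Lemma~\ref{lem:realpoints} these lie in $W^+$. Thus, near the origin, $L=F(W^+)\cup\{0\}$, and on this set
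\begin{equation}\label{eq:horn}
q_1\ge0,\qquad |q_2|+|p_1|+|p_2|=O(q_1^2).
\end{equation}

For small $t$, the map $F$ is an immersion on $W^+$. Indeed, a vector in the kernel of $dF$ is tangent to some $W_t$ and is annihilated by $dq_2$, $dp_2$ and $dS$. It is then zero by Lemma~\ref{lem:stable}.

For small $t$, the map $F$ is also injective on $W^+$. Otherwise, curve selection gives arcs $w(s)\ne w^*(s)$ in $W^+$, with $t\to0$ as $s\to0$, along which $F(w)=F(w^*)$. The function $S(w)-S(w^*)$ has zero derivative and tends to $0$, so it vanishes. Then $\gamma_t^S(w)=\gamma_t^S(w^*)$, which contradicts Lemma~\ref{lem:stable}.

So each point of $L\setminus\{0\}$ near $0$ has a single preimage under the finite map $F$, and this preimage is a non-singular point at which $F$ is an immersion. Hence $V$ is non-singular there, and $(L,0)$ is an isolated Lagrangian singularity. By \eqref{eq:horn}, Corollary~\ref{cor:slice} applies. It shows that $\Lambda(L)$ is represented by $\gamma_t^S(W_t)$, which is Legendrian isotopic to $\Lambda$.
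\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:cor}]
Algebraic germs are subanalytic, and subanalytic germs are symplectically homeomorphic to cones by Theorem~\ref{main:cone}. Conversely, by Theorem~\ref{main:cone} and Remark~\ref{rem:cones}, the cone over $\Lambda$ is symplectically homeomorphic to the algebraic germ given by Theorem~\ref{main:real}.
\end{proof}

\section{Examples and remarks on Lagrangian singularities}\label{sec:examples}

We close with two examples, which show what the Legendrian link adds to the embedded topology, and with two remarks on the scope of the theorems.

\begin{example}
Consider isolated Lagrangian singularities in $\R^4$ whose usual link is the trivial knot. As embedded germs, all of them are homeomorphic to a plane. By Remark~\ref{rem:smooth}, their Legendrian links are unknots. Eliashberg and Fraser \cite{EF} proved that an oriented Legendrian unknot is determined by its Thurston--Bennequin and rotation numbers, and that the pairs which occur are those with
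\[
\mathrm{tb}+|\mathrm{rot}|\le-1,\qquad \mathrm{tb}+\mathrm{rot}\ \text{odd}.
\]
By Theorem~\ref{main:cone}, two such singularities with the same pair $(\mathrm{tb},|\mathrm{rot}|)$ are symplectically homeomorphic. In particular, those with $\mathrm{tb}=-1$ are symplectically homeomorphic to a Lagrangian plane. By Theorem~\ref{main:real}, every admissible pair is realised by a real algebraic surface.
\end{example}

\begin{example}
Chekanov \cite{Chekanov} found two Legendrian knots which have the same knot type, Thurston--Bennequin number and rotation number, but which are not Legendrian isotopic. Theorem~\ref{main:real} realises them by two real algebraic Lagrangian singularities. So, already for algebraic germs, $\Lambda(L)$ is strictly finer than the embedded topological type together with the two classical invariants.
\end{example}

\begin{remark}
The homeomorphism in Theorem~\ref{main:cone} cannot be chosen bi-Lipschitz in general. Take a surface $L$ constructed in Section~\ref{sec:real}, and suppose that it is bi-Lipschitz homeomorphic to the cone over its link. Two distinct rays of the cone correspond to two paths in $L$, and both meet the slice $\{q_1=t\}$ for small $t$. The bi-Lipschitz condition bounds the distance between the two intersection points below by a positive multiple of $t$. But by \eqref{eq:horn}, this slice has diameter $O(t^2)$.
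\end{remark}

\begin{remark}
Theorem~\ref{main:cone} holds in all dimensions, whereas Theorem~\ref{main:real} is proved only for surfaces. In higher dimensions there is a topological restriction, since the link of an isolated real algebraic singularity bounds a compact manifold \cite{AKisol}. We do not know whether this is the only restriction on a closed Legendrian submanifold of $\Sph^{2n-1}$ for $n\ge3$. Also, the normal surface $W$ in our construction may be singular over the origin. We do not know whether every Legendrian knot is the link of the image of a polynomial isotropic map $(\R^2,0)\to(\R^4,0)$.
\end{remark}

\end{document}
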